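\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title[Adjunction for diffeomorphisms in arbitrary self-intersection]{An adjunction inequality for diffeomorphisms and surfaces of arbitrary self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia showed that if a surface of non-negative self-intersection in a $4$-manifold is isotopic to its image under a diffeomorphism $f$, then it obeys an adjunction inequality for the Seiberg-Witten basic classes of $f$. We extend this to every self-intersection and to unparametrised isotopies. In small genus there is a correction term, which disappears for instance when $b_1=0$, $b^+$ is divisible by $4$ and the invariant is odd. The proof establishes an Ozsv\'ath-Szab\'o relation for families of $4$-manifolds containing a bundle of surfaces, of any genus and monodromy, over a base of any dimension. We give applications to exotic knottings, and exotic families of embeddings, of arbitrary homologically essential surfaces.
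\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth $4$-manifold with $b^+(X)>1$. (Unless we say otherwise, $4$-manifolds and surfaces are closed, connected and oriented.) The basic lower bound for the genus $g\ge 1$ of an embedded surface $\Sigma\subset X$ is the adjunction inequality
\begin{equation}\label{equ:adj}
2g-2\ge [\Sigma]^2+|\langle c,[\Sigma]\rangle|,
\end{equation}
which holds for every Seiberg-Witten basic class $c$ provided $[\Sigma]^2\ge 0$ \cite{km,mst}. When $[\Sigma]^2<0$ the mechanism is different. Ozsv\'ath and Szab\'o \cite{os} showed that a violation of (\ref{equ:adj}) then produces a second basic class, with a moduli space of larger dimension. Thus (\ref{equ:adj}) persists if $X$ has simple type.

This paper concerns the corresponding inequality for an orientation preserving diffeomorphism $f:X\to X$, where now $b^+(X)\ge 3$. An $f$-invariant spin$^c$-structure $\s$ gives a parametrised moduli space for the mapping torus $E_f\to S^1$. Its dimension is $d(X,\s)+1$, where
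\[
d(X,\s)=\frac{c_1(\s)^2-\sigma(X)}{4}-1+b_1(X)-b^+(X).
\]
The homology class of this moduli space is an invariant $SW(f,\s)$, recalled in \textsection\ref{sec:sw}. If $d(X,\s)=-1$, it is Ruberman's count of solutions \cite{rub1,rub2}, which lies in $\Z$ or $\Z_2$ according to orientability.

\begin{definition}
The class $c_1(\s)$ is {\em $f$-basic} if $d(X,\s)=-1$ and $SW(f,\s)\neq 0$. The {\em type} $\tau(f)$ is the largest dimension of a moduli space for $E_f$ with non-zero invariant, or $0$ if there is none. It is always finite. We say that $f$ has {\em simple type} if $\tau(f)=0$.
\end{definition}

Baraglia \cite{bar} proved (\ref{equ:adj}) for $f$-basic classes under two assumptions: that $[\Sigma]^2\ge 0$, and that the inclusion $\iota:\Sigma\to X$ is isotopic to $f\circ\iota$ as a map. We drop the first assumption and weaken the second. From now on, two surfaces are {\em isotopic} if they are smoothly isotopic as oriented submanifolds, without regard to parametrisation.

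\begin{theorem}\label{thm:main}
Let $f$ be an orientation preserving diffeomorphism of a $4$-manifold $X$ with $b^+(X)\ge 3$, and let $c=c_1(\s)$ be $f$-basic. Let $\Sigma\subset X$ be a surface of genus $g$ and any self-intersection which is isotopic to $f(\Sigma)$. Then
\begin{equation}\label{equ:main}
[\Sigma]^2+|\langle c,[\Sigma]\rangle|\le\max\{2g-2,\tau(f)\}.
\end{equation}
If $g\ge 1$, then the adjunction inequality {\rm (\ref{equ:adj})} holds in each of the following cases:
\begin{itemize}
\item[(i)] $[\Sigma]^2\ge 0$.
\item[(ii)] $2g>\tau(f)$, which is automatic if $f$ has simple type.
\item[(iii)] $b_1(X)=0$, the invariant $SW(f,\s)$ is non-zero modulo a prime $p$, and $g\ge (p-1)p^e$. Here $p^e$ is the largest power of $p$ dividing $b^+(X)/2-1$.
\end{itemize}
If $g=0$ and $[\Sigma]^2\ge 0$, then $[\Sigma]$ is torsion.
\end{theorem}

In (iii) we take $p=2$ if the invariant is only defined mod $2$. Note that $b^+(X)$ is even there, because $d(X,\s)=-1$. The case $p=2$, $e=0$ involves no condition on the type or the self-intersection:

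\begin{corollary}\label{cor:main}
Suppose that $b_1(X)=0$, that $b^+(X)$ is a positive multiple of $4$, and that $c$ is an $f$-basic class with odd invariant. Then {\rm (\ref{equ:adj})} holds for every surface $\Sigma$ of positive genus which is isotopic to $f(\Sigma)$.
\end{corollary}

We do not prove (\ref{equ:adj}) for all $f$ and all $g\ge 1$. Doing so would settle the mod $2$ simple type conjecture for simply-connected $4$-manifolds (Remark \ref{rem:sharp}).

Theorem \ref{thm:main} comes from a result about families $E\to B$ over a base of any dimension. A {\em family of surfaces} in $E$ is a smooth, fibrewise oriented subbundle $S\subset E$ whose fibre is a surface $\Sigma\subset X$. We do not assume that $S\to B$ is trivial or has a section. Let $\s+S$ denote the twist of $\s$ by the line bundle dual to $S$. Write $d(E,\s)=d(X,\s)+\dim B$, and define $\tau(E)$ in the same way as $\tau(f)$.

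\begin{theorem}\label{thm:fam}
Let $E\to B$ be a family with fibre $X$ over a closed manifold, where $b^+(X)\ge\dim B+2$. Let $\s$ be a spin$^c$-structure on its vertical tangent bundle and $S\subset E$ a family of surfaces of genus $g$. Put $2r=[\Sigma]^2+\langle c_1(\s),[\Sigma]\rangle$ and suppose that $r\ge g$.
\begin{itemize}
\item[(1)] If $[\Sigma]^2\ge 0$ and $[\Sigma]$ is not torsion, then $SW(E,\s)=0$.
\item[(2)] If $[\Sigma]^2<0$, then
\[
SW(E,\s)=SW(E,\s+S)\cap c_r(V),
\]
where $V$ is the rank $r$ index bundle of a family of Cauchy-Riemann operators on $\Sigma$, defined in \textsection\ref{sec:normal}.
\end{itemize}
\end{theorem}

We have $d(E,\s+S)=d(E,\s)+2r$, and we are free to reverse the orientation of $\Sigma$. So if $SW(E,\s)\neq 0$, then every family of surfaces in $E$ satisfies
\begin{equation}\label{equ:famadj}
[\Sigma]^2+|\langle c_1(\s),[\Sigma]\rangle|\le\max\{2g-2,\ \tau(E)-d(E,\s)\}.
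\end{equation}

Let us compare this with earlier work. When $B$ is a point, (2) is the relation of Ozsv\'ath and Szab\'o \cite{os}, due to Fintushel and Stern \cite{fs} for spheres; an algebro-geometric version is given in \cite{do}. For families, Liu's switching formula \cite{liu} treats bundles of spheres, and Lin's \cite{lin} treats decompositions along a product family of $L$-spaces. Neither applies to surfaces of positive genus. Konno \cite{kon} uses families of metrics to constrain configurations of surfaces of non-negative self-intersection. Case (iii) of Theorem \ref{thm:main} follows the strategy used for a single $4$-manifold in \cite{kny,kkny}, where the Ozsv\'ath-Szab\'o relation is combined with a mod $p$ bound on the dimension of the moduli space.

Our first application produces exotic copies of every essential surface.

\begin{theorem}\label{thm:exotic}
Let $M$ be a simply-connected $4$-manifold with indefinite intersection form and $b^+(M)\ge 3$. Suppose that $SW(M,\s)$ is odd for some $\s$ with $d(M,\s)=0$ and $c_1(\s)\neq 0$. Let $X=M\#(S^2\times S^2)$, let $u\in H_2(X;\Z)$ be non-zero and let $g_0\ge 0$. Then there are diffeomorphisms $f_1,f_2,\dots$ of $X$, continuously isotopic to the identity, with the following property. For every surface $\Sigma$ of genus at most $g_0$ representing $u$, the surfaces
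\[
f_1^{n_1}f_2^{n_2}\cdots(\Sigma),\qquad (n_1,n_2,\dots)\in\textstyle\bigoplus_{i\ge 1}\Z,
\]
are pairwise non-isotopic.
\end{theorem}

Taking for $M$ an elliptic surface or a blowup of one, we obtain by \cite{gom} the manifolds $\#^n(S^2\times S^2)\#^nK3$ and $\#^{2n}\CP^2\#^m\overline{\CP^2}$, $n\ge 2$, $m\ge 10n+1$, considered in \cite{bar}. There a single diffeomorphism is used, but the surfaces must have positive square and small genus. The closest result to Theorem \ref{thm:exotic} is due to Auckly \cite{auc}, and the two overlap. He shows that after sufficiently many stabilisations of a simply-connected $4$-manifold (one, in many cases), every essential surface has infinitely many exotic copies, at unbounded internal stabilisation distance. Theorem \ref{thm:exotic} gives a general criterion for one stabilisation to suffice.

Our second application uses bases of higher dimension.

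\begin{theorem}\label{thm:higher}
For each $j\ge 1$ there is a simply-connected $4$-manifold $X$ such that, for every embedding $\iota:\Sigma\to X$ of a surface with non-zero homology class, the kernel of
\[
\pi_j(\mathrm{Emb}(\Sigma,X),\iota)\to\pi_j(\mathrm{Emb}^{top}(\Sigma,X),\iota)
\]
contains a free abelian group of infinite rank. Here $\mathrm{Emb}$ and $\mathrm{Emb}^{top}$ are the spaces of smooth and of locally flat embeddings.
\end{theorem}

The manifolds and the families of diffeomorphisms used here are those of Auckly and Ruberman \cite{ar}. They obtained such a conclusion for certain spheres of square $0$ or $\pm1$, and Drouin extended it to certain spheres of any square (see \cite{ar}).

The paper is arranged as follows. Section \ref{sec:sw} sets up the invariants and bounds the type modulo a prime. In Section \ref{sec:normal} we study bounded solutions on the normal bundle of $\Sigma$. As in \cite{moy,os}, we describe them holomorphically, but we need no classification of solutions on the circle bundle and no blowups. Section \ref{sec:adj} contains the proofs of Theorems \ref{thm:fam} and \ref{thm:main}. In place of a gluing theorem we use a homotopy of equations, built from the rotation device in Bauer's proof of the connected sum theorem \cite{bau}. The applications are proved in Section \ref{sec:app}.

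\section{Seiberg-Witten invariants of families}\label{sec:sw}

A {\em family} is a smooth, fibrewise oriented bundle $E\to B$ with fibre $X$, where $B$ is closed and connected and $b^+(X)\ge\dim B+2$. Metrics, forms, spin$^c$-structures and operators on $E$ are understood to be fibrewise and smooth in $b\in B$. We recall the invariants of \cite{ll,bk1} in a form suited to our proof.

Fix a metric and a spin$^c$-structure $\s$, with spinor bundles $W^\pm$. By a {\em Dirac operator} we mean $D=D_{A_0}+Q$, where $A_0$ is a spin$^c$-connection and $Q:W^+\to W^-$ is any complex linear bundle map. For an imaginary $1$-form $a$, put $D_a\phi=D\phi+a\cdot\phi$. We use the equations
\begin{equation}\label{equ:sw}
D_a\phi=0,\qquad d^+a=q(\phi)+\eta,
\end{equation}
where $\eta$ is an imaginary self-dual form and $q(\phi)$ acts on $W^+$ as $2(\phi\phi^*)_0$. For $Q=0$ these are the usual equations, with the curvature of $A_0$ absorbed into $\eta$.

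Allowing $Q\neq 0$ is harmless. With $A=A_0+a$, a solution satisfies $|D_A^*D_A\phi|=|D_A^*(Q\phi)|\le C(|\nabla_A\phi|+|\phi|)$. So the Weitzenb\"ock formula gives
\begin{equation}\label{equ:max}
d^*d|\phi|^2+c_0|\phi|^4\le C|\phi|^2.
\end{equation}
Here $c_0>0$ is universal, and $C$ depends only on pointwise bounds for $Q$, $\nabla Q$, $\eta$ and the curvatures of the metric and of $A_0$. This bounds $|\phi|$ at any local maximum. Hence the usual compactness theorem holds, also along the deformation of $Q$ to zero.

We work with $L^2_l$ configurations, $l\ge 4$, in the Coulomb gauge $d^*a=0$. The remaining gauge group $\mathcal G$ consists of the harmonic maps to $S^1$. There are no reducible solutions exactly when the harmonic part of $\eta$ is non-zero for all $b$. By our assumption on $b^+$, such $\eta$ exist and any two are homotopic.

A Fredholm section $\sigma$ of a Hilbert bundle, with compact zero set, has a virtual class $[Z(\sigma)]$ in the homology of its domain. This class is represented by the zero set of a small transverse perturbation of finite rank. We need three standard properties (see \cite{bru}).
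\begin{itemize}
\item[(V1)] The class is unchanged by restriction to a neighbourhood of the zero set, and by homotopies with compact zero set.
\item[(V2)] If $\sigma=(\sigma',\sigma'')$ and $\sigma''$ is transverse to zero, then $[Z(\sigma)]$ is the virtual class of $\sigma'|_{Z(\sigma'')}$.
\item[(V3)] If $v$ is a section of a complex vector bundle $V$ of rank $r$, then $[Z(\sigma,v)]=[Z(\sigma)]\cap c_r(V)$.
\end{itemize}
As usual for families, one works in local trivialisations over $B$ and perturbs by smooth sections, so that all solutions are smooth. Coefficients are $\Z$ if the bundle $TB\oplus H^1\oplus H^+$ over $B$ is orientable, in which case we fix an orientation. Otherwise they are $\Z_2$.

Let $\mathcal P\to B$ be the bundle whose fibre over $b$ is the space of null-homotopic maps $E_b\to\CP^\infty$. There is a universal line bundle $\mathcal L\to\mathcal P\times_BE$. Suppose that $\mathcal G$ acts freely on a configuration space $\mathcal C$ over $B$. Letting $\mathcal G$ act on $E\times\mathbb C$ as it does on spinors, we get a line bundle on $(\mathcal C/\mathcal G)\times_BE$, and so a classifying map $\mathcal C/\mathcal G\to\mathcal P$. We define
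\[
SW(E,\s)\in H_{d(E,\s)}(\mathcal P)
\]
to be the image of the virtual class of (\ref{equ:sw}). Note that $\mathcal P$ does not depend on $\s$. The standard a priori bound on the self-dual curvature does not depend on $\s$ either. Thus only finitely many classes $c_1(\s)|_X$ occur with $SW(E,\s)\neq 0$, and $\tau(E)$ is finite.

For a diffeomorphism we extend $\s$ over $E_f$ and set $SW(f,\s)=SW(E_f,\s)$ and $\tau(f)=\tau(E_f)$. If $b_1(X)=0$, the extension is unique and $\mathcal P\simeq S^1\times\CP^\infty$. Let $x\in H^2(\mathcal P;\Z)$ be the first Chern class of $\mathcal L$ along a section of $E_f$. When $d(E_f,\s)=2m$, we identify $SW(f,\s)$ with its pairing with $x^m$.

The next result is a one-parameter counterpart of the divisibility theorems in \cite{bf,kny,kkny}. Steenrod operations were applied to families invariants in \cite{bk2}.

\begin{proposition}\label{prop:type}
Let $b_1(X)=0$ and $b^+(X)=2n+2\ge 4$. Suppose that $d(E_f,\s)=2m$ and that $SW(f,\s)$ is non-zero modulo a prime $p$. Then $m<(p-1)p^e$, where $p^e$ is the largest power of $p$ dividing $n$.
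\end{proposition}
\begin{proof}
Let $\mathcal M$ be a regular moduli space. The Dirac operator has complex index $m+n+1$, and its index bundle over $S^1$ is trivial. Deforming away the zeroth order terms of the linearised equations shows that $T\mathcal M\oplus H^+$ is stably the sum of $m+n+1$ copies of a line bundle with Chern class $x$.

Embed $\mathcal M$ in a sphere and let $U$ be the mod $p$ Thom class of its normal bundle. Let $P$ be the total Steenrod power, or the total square if $p=2$. Then
\[
P(U)=(1+x^{p-1})^{-(m+n+1)}(1+w)U,
\]
where $w=w_1(H^+)$ if $p=2$, and $w=0$ otherwise. Put $j=p^e$ and suppose that $m\ge(p-1)j$. We have
\[
P(x^{m-(p-1)j}U)=x^{m-(p-1)j}(1+x^{p-1})^{-(p-1)j-n-1}(1+w)U.
\]
Pull this back to the sphere by the collapse map. The top degree part of the left side gives zero, since it is an operation applied to a class of lower positive degree. The term $w$ does not contribute, by parity. Therefore
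\[
\binom{n+pj}{j}SW(f,\s)=0\pmod p.
\]
By Lucas' theorem the binomial coefficient is congruent to the coefficient of $p^e$ in the base $p$ expansion of $n$. That coefficient is non-zero, which is a contradiction.
\end{proof}

Examples come from the following case of the gluing formula of Baraglia and Konno \cite{bk1}; see also \cite[\textsection 2]{bar2}. Fix a diffeomorphism $\varrho$ of $S^2\times S^2$ which is the identity on a ball and acts as $-1$ on $H^2$.

\begin{theorem}[\cite{bk1}]\label{thm:glue}
Let $M$ be simply-connected with $b^+(M)>1$, and let $d(M,\s)=0$. Let $f_0=\mathrm{id}_M\#\varrho$, and extend $\s$ over $M\#(S^2\times S^2)$ by the spin structure. Then $SW(f_0,\s)=SW(M,\s)\pmod 2$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Any surface in $M$ may be assumed to be fixed by $f_0$. For a complex curve in a simply-connected projective surface with $b^+>1$, the canonical class $c$ is $f_0$-basic and $2g-2=[\Sigma]^2+\langle c,[\Sigma]\rangle$. Blowing up points of the curve shows that (\ref{equ:adj}) cannot be improved, however negative $[\Sigma]^2$ is.

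Next, suppose that $M$ had a class $c$ with odd invariant in dimension $2m>0$. By the blowup formula \cite{fs}, the class $c+3(e_1+\dots+e_m)$ on $M\#^m\overline{\CP^2}$ would have odd invariant in dimension zero, where the $e_i$ are the exceptional classes. A torus representing $e_1$ would then violate (\ref{equ:adj}) for $f_0$. So (\ref{equ:adj}) for all $f$ and all $g\ge 1$ would imply that every such $M$ has mod $2$ simple type. To our knowledge this is open when $b^+(M)=1\pmod 4$.
\end{remark}

\section{The equations on the normal bundle}\label{sec:normal}

In this section and the next, $E,S,\s$ and $r\ge g$ are as in Theorem \ref{thm:fam}, and $k=[\Sigma]^2$. All choices are made smoothly in $b\in B$, which we omit from the notation. As $B$ is compact, all constants may be taken independent of $b$.

Give $\Sigma$ a metric whose area form $\omega_\Sigma$ has integral $2\pi$, and make the normal bundle $\nu$ a Hermitian line bundle. Choose a unitary connection with $iF_\nu=k\omega_\Sigma$. This can be done smoothly in $b$, by correcting any family of connections with the Green operator. The total space $\pi:N\to\Sigma$ of $\nu$ is now a complex surface.

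Let $z$ be the tautological section of $\pi^*\nu$ and put $t=\log|z|$. Let $Y$ be the unit circle bundle and $i\theta$ its connection form, so $d\theta=-k\omega_\Sigma$. We write $Y_t$ for the level sets of $t$, and $N_T=\{|z|\le e^T\}$. Fix a smooth function $\rho(t)$ equal to $0$ for $t\le-1$ and to $t$ for $t\ge 0$. Give $N$ the Hermitian metric with fundamental form
\[
\omega=\omega_\Sigma+d\mu\wedge\theta,\qquad \mu(t)=\int_{-\infty}^te^{2(s-\rho(s))}ds.
\]
This metric is cylindrical for $t\ge 0$. Since $d\omega=k\,d\mu\wedge\omega$, the form $e^{-k\mu}\omega$ is closed.

On $N$, the structure $\s$ is the canonical spin$^c$-structure twisted by $\pi^*(L\otimes\nu^{-1})$, for some Hermitian line bundle $L\to S$. Comparing Chern classes gives $\deg L=r+g-1$. So the hypothesis $r\ge g$ says that
\begin{equation}\label{equ:deg}
\deg(K_\Sigma\otimes L^{-1})=g-1-r<0.
\end{equation}
Every Cauchy-Riemann operator on $L$ is therefore surjective, with kernel of dimension $r$. The bundle $V\to\mathcal P$ in Theorem \ref{thm:fam} is the kernel bundle of a family of such operators on $L\otimes\mathcal L|_\Sigma$. If $b_1(X)=0$, then $c_r(V)$ restricts to $x^r$ on the fibre $\CP^\infty$.

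Choose a unitary connection on $L$ and consider the holomorphic line bundles
\[
L_0=\pi^*(L\otimes\nu^{-1}),\qquad L_1=\pi^*L.
\]
We multiply the pulled back norm on $L_j$ by $e^{(3/2-j)\rho}$. Recall that $K_N=\pi^*(K_\Sigma\otimes\nu^{-1})$. On a fibre of $\pi$, a constant frame of $L_j$ or of $K_N\otimes L_j^{-1}$ then has norm proportional to $e^{n_0\rho}$, where
\begin{equation}\label{equ:exp}
n_0=\tfrac32-j\ \text{ for }L_j,\qquad n_0=j-\tfrac12\ \text{ for }K_N\otimes L_j^{-1}.
\end{equation}
Let $\s_j$ be the spin$^c$-structure with $W_j^+=(\Lambda^{0,0}\oplus\Lambda^{0,2})\otimes L_j$ and $W_j^-=\Lambda^{0,1}\otimes L_j$. We give it the Dirac operator $D_j=\sqrt2(\db+\db^*)$. The map $z:L_0\to L_1$ is a holomorphic isometry on $\{t\ge 0\}$. We use it to identify $(\s_0,D_0)$ with $(\s_1,D_1)$ there. These data are translation invariant, so they extend to the cylinder $Z=\R\times Y$. On $Z$ we take $j=1$ and $\rho=\mu=t$.

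Identify $N_1$ with a tubular neighbourhood of $\Sigma$, and let $X^0$ be the closure of $X\setminus N_0$. Extend the metric and $D_0$ from the collar $[0,1]\times Y$ over $X^0$. For $T>0$ put $X_T=N_T\cup_YX^0$. The manifolds $X_T$ form a family isomorphic to $E$. It carries the structures $\s_0=\s$ and $\s_1=\s+S$, with Dirac operators $D_0,D_1$ that agree outside $N_0$. By (\ref{equ:max}), solutions on $X_T$ with $|\eta|\le 1$ have $|\phi|$ bounded independently of $T$.

We begin with two estimates for $1$-forms. Let $\|\cdot\|_*$ denote the supremum of the $L^2$ norms over balls of radius $1$. For $y\in\Sigma$ put
\[
h(t,y)=\frac{1}{2\pi i}\int_{Y_t\cap\pi^{-1}(y)}a.
\]

\begin{lemma}\label{lem:forms}
There are $\epsilon,C>0$, independent of $T$, such that the following hold for every smooth imaginary $1$-form $a$ on $X_T$, $N$ or $Z$ with $\|da\|_*<\infty$.
\begin{itemize}
\item[(1)] Let $w=e^{-\epsilon|t-t_0|}$ on the cylindrical part, extended by constants over $N_0$ and $X^0$. Then $\int w|da|^2\le 4\int w|d^+a|^2$. In particular $\|da\|_*\le C\sup|d^+a|$.
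\item[(2)] If $k\neq 0$ and $I=[t-1,t+1]\times Y$ lies in the cylindrical part, then
\[
|h(t,y)|\le C\big(\|da\|_{L^2(I)}+\sup\nolimits_I|d^+a|\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Write $a=i\xi$. The integral $\int_Y\xi\wedge d\xi$ is unchanged by adding a closed form to $\xi$. So Hodge theory on $Y$ gives $|\int_{Y_t}\xi\wedge d\xi|\le C_Y\int_{Y_t}|d\xi|^2$. By Stokes' theorem,
\[
\Big|\int w\,d\xi\wedge d\xi\Big|=\Big|\int w'(t)\Big(\int_{Y_t}\xi\wedge d\xi\Big)dt\Big|\le\epsilon C_Y\int w|d\xi|^2.
\]
On $N$ and $Z$ the boundary terms tend to zero along suitable sequences, since $w\int_{Y_t}|d\xi|^2$ is integrable in $t$. Now $|d\xi|^2\,dvol=2|d^+\xi|^2\,dvol-d\xi\wedge d\xi$, so (1) holds with $\epsilon=1/(2C_Y)$.

For (2), write $a|_I$ as the sum of a closed form and a coclosed form $a'$ with $\|a'\|_{L^2(I)}\le C\|da\|_{L^2(I)}$. The closed form does not contribute to $h$, because the fibre is torsion in $H_1(Y;\Z)$. The interior $L^p$ estimate for $d^+\oplus d^*$, with $p>4$, bounds $\sup_{Y_t}|a'|$ as required.
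\end{proof}

On $N$ and $Z$ we only use the perturbations $\eta=\frac i2\kappa\omega$, with $\kappa\in\{0,1\}$. Write $\phi=(\alpha,\beta)$ and $\db_a=\db+a^{0,1}$. Then (\ref{equ:sw}) reads
\begin{equation}\label{equ:cx}
\db_a\alpha+\db_a^*\beta=0,\qquad (da)^{0,2}=\bar\alpha\beta,\qquad -i\,da\wedge\omega=(|\alpha|^2-|\beta|^2+\kappa)\,dvol.
\end{equation}
Since $e^{-k\mu}\omega$ is closed, any solution on $N_t$ satisfies
\begin{equation}\label{equ:flux}
2\pi e^{-k\mu(t)}\int_\Sigma h(t,\cdot)\,\omega_\Sigma=\int_{N_t}e^{-k\mu}(|\alpha|^2-|\beta|^2+\kappa)\,dvol.
\end{equation}
Call a smooth solution on $N$ or $Z$ {\em bounded} if $\sup|\phi|$ and $\|da\|_*$ are finite. If $k\neq 0$, then $h$ is bounded for such a solution, by Lemma \ref{lem:forms}. So when $k<0$, formula (\ref{equ:flux}) also holds for bounded solutions on $Z$, with $(-\infty,t]\times Y$ in place of $N_t$.

\begin{lemma}\label{lem:limit}
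Let $(a_n,\phi_n)$ be solutions on $X_{T_n}$ with $T_n\to\infty$, or bounded solutions on $N$, in which case we put $T_n=\infty$. Suppose that $\phi_n$ and the perturbations $\eta_n$ are uniformly bounded. Suppose also that $\eta_n-\frac i2\kappa\omega$ and each of its derivatives tend uniformly to zero on $N_{T_n}$. Then, up to gauge, a subsequence converges smoothly on compact sets to a bounded solution on $N$. If $t_n\to\infty$ and $T_n-t_n\to\infty$, the same holds after translating $t_n$ to $0$, with a limit on $Z$.
\end{lemma}
\begin{proof}
We may assume that the underlying points of $B$ converge, and trivialise the family near their limit. The forms $d^+a_n$ are uniformly bounded, so $\|da_n\|_*$ is bounded by Lemma \ref{lem:forms}. On any fixed $N_R$ or $[t_n-R,t_n+R]\times Y$, a gauge transformation makes $a_n$ coclosed and bounded in $L^2$. Interior elliptic estimates bound first $a_n$ and then $\phi_n$ in $L^p_1$, for all $p<\infty$. By induction they bound all higher derivatives. A diagonal argument, with the usual patching of gauge transformations, gives the limit. The bounds on $|\phi_n|$ and $\|da_n\|_*$ pass to it.
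\end{proof}

The following is Witten's decoupling argument \cite{wit}. It extends to bounded solutions because $N$ and $Z$ have linear volume growth.

\begin{lemma}\label{lem:hol}
For a bounded solution on $N$ or $Z$, the operator $\db_a$ is a holomorphic structure on $L_j$. The sections $\alpha$ of $L_j$ and $\bar\beta$ of $K_N\otimes L_j^{-1}$ are holomorphic, and one of them is identically zero.
\end{lemma}
\begin{proof}
Applying $\db_a$ to the first equation of (\ref{equ:cx}) gives $|\alpha|^2\beta+\db_a\db_a^*\beta=0$. Pair this with $\chi^2\beta$, where $\chi$ has compact support. We obtain
\[
\int\chi^2\big(|\alpha|^2|\beta|^2+\tfrac12|\db_a^*\beta|^2\big)\le C\int|d\chi|^2|\beta|^2.
\]
Let $\chi$ decrease linearly from $1$ to $0$ on the part $n\le|t|\le 2n$ of each end. The right side is then $O(1/n)$. Hence $\bar\alpha\beta=0$ and $\db_a^*\beta=0$, and so also $(da)^{0,2}=0$ and $\db_a\alpha=0$. The last assertion follows from the identity theorem.
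\end{proof}

\begin{proposition}\label{prop:liou}
Let $k<0$ and $\kappa=0$.
\begin{itemize}
\item[(1)] Every bounded solution on $N$, for $\s_0$ or for $\s_1$, has $\phi=0$.
\item[(2)] There is $\epsilon_0>0$ such that every bounded solution on $Z$ with $|\phi|\le\epsilon_0$ on $\{t\le 0\}$ has $\phi=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $\phi\neq 0$, and let $\zeta$ be whichever of $\alpha,\bar\beta$ is non-zero. Below, the upper sign refers to $\zeta=\alpha$ and the lower sign to $\zeta=\bar\beta$. By (\ref{equ:flux}),
\begin{equation}\label{equ:sign}
\pm\int_\Sigma h(t,\cdot)\,\omega_\Sigma\ge 0\quad\text{for all }t.
\end{equation}
Discard the finitely many $y\in\Sigma$ for which $\zeta$ vanishes on all of $\pi^{-1}(y)$. On any other fibre, write $\zeta$ as a function $\zeta_y$ times a constant frame. Then $\db\zeta_y\pm a^{0,1}\zeta_y=0$. Let $n(t,y)$ be the winding number of $\zeta_y$ on the circle at level $t$. It is defined off a discrete set of $t$. It is non-decreasing in $t$, because the zeros of $\zeta_y$ have positive index.

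Let $\ell(t,y)$ be the mean of $\log|\zeta|$ on the same circle. This is a continuous function of $t$. With $a=i\xi$, the equation for $\zeta_y$ gives $\partial_t\log|\zeta_y|=\partial_\theta\arg\zeta_y\pm\xi(\partial_\theta)$. Averaging, we obtain Jensen's formula
\begin{equation}\label{equ:jensen}
\partial_t\ell=n+n_0\rho'\pm h,
\end{equation}
where $n_0$ is given by (\ref{equ:exp}).

We claim that $n+n_0\ge\frac12$. In case (1), $n$ counts the zeros in a disc, so $n\ge 0$. This suffices unless $n_0=-\frac12$, that is, unless $\zeta$ is a section of $K_N\otimes L_0^{-1}$. That bundle has negative degree on $\Sigma$ by (\ref{equ:deg}). So $\zeta$ vanishes along $\Sigma$, and $n\ge 1$.

In case (2) we have $n_0=\frac12$. Letting $t_0\to-\infty$ in Lemma \ref{lem:forms}(1) and then using Lemma \ref{lem:forms}(2), we find
\[
\limsup_{t\to-\infty}\ \sup_y|h(t,y)|\le C\epsilon_0^2.
\]
Choose $\epsilon_0$ with $C\epsilon_0^2<\frac14$. If $n(t,y)\le-1$ for some $(t,y)$, the same is true for all smaller $t$. Then (\ref{equ:jensen}) gives $\partial_t\ell(t,y)\le-\frac14$ for $t\ll 0$. So $\ell(t,y)\to+\infty$ as $t\to-\infty$, although $\zeta$ is bounded. Thus $n\ge 0$, and the claim is proved.

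Since $\log|\zeta|$ is locally integrable, $\ell(t_1,\cdot)$ is integrable on $\Sigma$ for some $t_1\ge 0$. Integrate (\ref{equ:jensen}) first in $t$ and then over $\Sigma$. By the claim and (\ref{equ:sign}),
\[
\int_\Sigma\ell(t,\cdot)\,\omega_\Sigma\ge\int_\Sigma\ell(t_1,\cdot)\,\omega_\Sigma+\pi(t-t_1)\quad\text{for }t\ge t_1.
\]
This contradicts the boundedness of $\zeta$.
\end{proof}

It remains to describe the linear theory. Call an imaginary $1$-form on $N$ {\em flat} if it is smooth, closed, and pulled back from $Y$ for large $t$.

\begin{lemma}\label{lem:lin}
Let $k<0$. There is $\lambda>0$ with the following properties.
\begin{itemize}
\item[(1)] If $a$ is flat, then $\|D_{j,a}\phi\|_{L^2}\ge\lambda\|\phi\|_{L^2}$ for all $\phi\in L^2_1(N,W_j^+)$ and $j=0,1$.
\item[(2)] If $a$ is flat and $l\ge 1$, then $D_{1,a}:L^2_l\to L^2_{l-1}$ is an isomorphism. Let $V_a$ be the $L^2$ kernel of $D_{0,a}^*$. Then $(\psi,v)\mapsto D_{0,a}\psi+v$ is an isomorphism $L^2_l\oplus V_a\to L^2_{l-1}$. Restriction to $\Sigma$ identifies $V_a$ with the kernel of $\db_a$ on $\Gamma(\Sigma,L)$.
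\item[(3)] If $a$ is a closed form on $Z$, then every bounded solution of $D_a\phi=0$ on $Z$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
We have $H^1(N;\R)=H^1(Y;\R)=H^1(\Sigma;\R)$. So after a gauge transformation, $a$ is the pullback of a harmonic form on $\Sigma$ lying in a fixed compact set. On $N$ this gauge transformation is independent of $t$ for large $t$, so it preserves the Sobolev spaces. We absorb $a$ into the connection on $L$.

Use the connection on $\nu$ to split forms into horizontal and vertical parts. Then $\Omega^{0,*}(N,L_j)$ becomes the space of $(0,*)$-forms on $\Sigma$ with values in a unitary bundle with fibre $\Omega^{0,*}(\mathbb C)$. This bundle is associated to $Y$ by the rotation action, and twisted by $L\otimes\nu^{j-1}$. As $d\theta$ has type $(1,1)$, the operator $\db$ is the sum of its horizontal and vertical parts. Hence $\mathbb D=\sqrt2(\db+\db^*)$ splits as $\mathbb D_h+\mathbb D_v$. The operator $\mathbb D_v$ commutes with rotations, so it is parallel and anticommutes with $\mathbb D_h$. Thus
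\[
\|\mathbb D\phi\|^2=\|\mathbb D_h\phi\|^2+\|\mathbb D_v\phi\|^2.
\]
The same holds on $Z$.

On the cylindrical part of a fibre, in a unitary frame, $\mathbb D_v$ consists of $\partial_t+i\partial_\theta-\frac12$ and its adjoint. By Fourier transform these are bounded below by $\frac12$. So $\|D_a\phi\|\ge\frac12\|\phi\|$ on $Z$. Applying this to $e^{-|t|/4}\phi$ proves (3).

It also follows that, on a fibre of $N$, the operator $\mathbb D_v$ is bounded below on the orthogonal complement of its $L^2$ kernel. This kernel corresponds to the $L^2$ holomorphic sections of $L_j$ and of $K_{\mathbb C}\otimes L_j^{-1}$ on the fibre. The monomials $z^n$, $n\ge 0$, are orthogonal on each circle and have norm proportional to $e^{(n+n_0)t}$ on the end. By (\ref{equ:exp}), the kernel is zero for $j=1$. For $j=0$ it is spanned by $e^{-3\rho}d\bar z$ times a constant frame. These kernels form a parallel subbundle isomorphic to $\bar\nu^{-1}\otimes L\otimes\nu^{-1}=L$.

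The operator $\mathbb D$ preserves this subbundle and its complement. On the complement it is self-adjoint and bounded below, hence invertible. On the subbundle, $D_{0,a}$ is, up to sign,
\[
\sqrt2\,\db_a^*:\Omega^{0,1}(\Sigma,L)\to\Omega^0(\Sigma,L).
\]
By (\ref{equ:deg}) this is injective, and its cokernel is $\ker\db_a$. Its lower bound is uniform, since $a$ and $b$ range over a compact set. This proves (1), and (2) for $l=1$. Elliptic regularity gives (2) for all $l$.
\end{proof}

\section{The adjunction inequality}\label{sec:adj}

\begin{proof}[{\bf Proof of Theorem \ref{thm:fam}(1):}]
Let $\eta=\frac i2\omega$ on $N_T$, cut off in a fixed way in the collar of $X^0$. We show that for large $T$ there are no solutions for $\s_0$, reducible or not, over any point of $B$. Suppose on the contrary that there are solutions for a sequence $T\to\infty$.

First let $k>0$. Lemma \ref{lem:limit} gives a bounded solution on $N$ with $\kappa=1$. If $\bar\beta$ vanished to finite order $n\ge 0$ along $\Sigma$, its leading term would be a non-zero holomorphic section of a line bundle on $\Sigma$ of degree $g-1-r-nk<0$. Hence $\beta=0$. Now (\ref{equ:flux}) shows that $\int_\Sigma h\,\omega_\Sigma$ grows at least like $e^{kt}$. This is impossible, as $h$ is bounded.

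Now let $k=0$. We claim that every bounded solution on $Z$ has $\beta=0$. Take a bump function $\chi(t)\ge 0$ with integral $1$. Then $\Omega=\chi\,dt\wedge\theta$ is a closed, compactly supported, semi-positive $(1,1)$-form. If $\bar\beta\neq 0$, the Poincar\'e-Lelong formula gives the contradiction
\[
0\le\int_{\mathrm{div}(\bar\beta)}\Omega=\int_Zc_1(K_Z\otimes L_0^{-1})\wedge\Omega=2\pi(g-1-r)<0.
\]
By the claim and Lemma \ref{lem:limit}, our solutions on $X_T$ have $\beta\to 0$ uniformly on $[\sqrt T,T-\sqrt T]\times Y$. So $\int_{N_T}|\beta|^2=o(T)$, and (\ref{equ:flux}) gives $\int_\Sigma h(T,\cdot)\,\omega_\Sigma\to\infty$.

On the other hand, $[\Sigma]$ is not torsion, so $\pi^*\omega_\Sigma$ extends from $Y$ to a closed form $\Omega'$ on $X^0$. We may choose $\Omega'$ with norm bounded independently of $b$. By Stokes' theorem,
\[
2\pi\int_\Sigma h(T,\cdot)\,\omega_\Sigma=i\int_{X^0}da\wedge\Omega'.
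\]
The right side is bounded independently of $T$ by Lemma \ref{lem:forms}(1), a contradiction.
\end{proof}

We now prepare for the proof of (2), so let $k<0$. The idea is to adjoin to the equations for $\s_1$ an auxiliary $\s_0$-spinor on $N$, and then to interchange the two spinors near $\Sigma$.

Fix $R$ and a smooth function $\gamma:N\to[0,\pi/2]$ such that $\gamma=\pi/2$ on $N_1$, $\gamma=0$ outside $N_{R-1}$, and $|d\gamma|\le\lambda/4$. Let $T\ge R+2$. We allow $T=\infty$, with $X_\infty=N$. The formula
\[
U(\phi,\psi)=(\phi',\psi')=(\cos\gamma\,\phi+\sin\gamma\,\psi,\ -\sin\gamma\,\phi+\cos\gamma\,\psi)
\]
defines complex linear isomorphisms
\[
U:\Gamma(X_T,W_1^\pm)\oplus\Gamma(N,W_0^\pm)\to\Gamma(X_T,W_0^\pm)\oplus\Gamma(N,W_1^\pm).
\]
This makes sense because $\sin\gamma$ is supported in $N_R$, which lies in both manifolds, and $\cos\gamma$ is supported where $\s_0=\s_1$.

To couple the auxiliary spinor to a $1$-form $a$ on $X_T$, let $a^\flat$ be the $L^2$ projection of $a|_{N_{R+2}}$ to the closed forms. Choose a smooth map $\Pi:N\to N_{R+1}$ which is the identity on $N_R$. On the end we take it to be the product of $\mathrm{id}_Y$ with a function of $t$ that is eventually constant. Put $\hat a=\Pi^*a^\flat$. This construction has the following properties.
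\begin{itemize}
\item If $a$ is smooth, then $\hat a$ is flat. If $a$ is pulled back from $\Sigma$, then $\hat a=a$.
\item If $d^*a=0$, then $a^\flat$ is harmonic in the interior of $N_{R+2}$. So $\hat a$ is flat, and all its derivatives are bounded in terms of $\|a\|_{L^2(N_{R+2})}$.
\item A gauge transformation $G$ applied to $a$ changes $\hat a$ by the gauge transformation $G\circ\Pi$. We let $G$ act on auxiliary spinors through $G\circ\Pi$. Then $U$ is equivariant.
\end{itemize}

Define
\[
P_a=D_{1,a}\oplus D_{0,\hat a},\qquad K_a=U^{-1}(D_{0,a}\oplus D_{1,\hat a})U-P_a.
\]
By the Leibniz rule, $K_a$ is a bundle map supported in $N_R$ and affine in $a-\hat a$, and
\begin{equation}\label{equ:K}
|K_a|\le|d\gamma|+2|a-\hat a|.
\end{equation}
For $s\in[0,1]$ we consider the following gauge invariant equations for $(a,\phi,\psi,v)$, where $\psi\in L^2_l(N,W_0^+)$ and $v\in V_{\hat a}$:
\begin{equation}\label{equ:hom}
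\begin{aligned}
&(P_a+sK_a)(\phi,\psi)+(0,v)=0,\\
&d^+a=(1-s)\,q(\phi)+s\,q(\phi')+\eta.
\end{aligned}
\end{equation}
Outside $N_R$, the pair $(a,\phi)$ satisfies (\ref{equ:sw}). Inside $N_R$ we have no Weitzenb\"ock estimate, so we keep track of
\[
\Theta=\max_{N_R}\,(|\phi|^2+|\psi|^2)^{1/2}=\max_{N_R}\,(|\phi'|^2+|\psi'|^2)^{1/2}.
\]
Applying (\ref{equ:max}) outside $N_R$ gives a constant $C_1$, independent of $T<\infty$ and $s$, such that $|\phi|\le C_1$ whenever $\Theta\le 1$ and $|\eta|\le 1$.

Lemma \ref{lem:limit} extends to solutions of (\ref{equ:hom}) with $\Theta\le 1$ and $|\phi|\le C_1$, with $s$ allowed to vary. Indeed, $d^+a$ is still uniformly bounded. So in the local gauges used there, $a$ is bounded in $L^p_1$ and $\hat a$ is bounded with all derivatives. The equation for $\psi$ says that $D_{0,\hat a}\psi+v$ equals a zeroth order expression in $(\phi,\psi)$, supported in $N_R$. By Lemma \ref{lem:lin}(2), this bounds $v$, and it bounds $\psi$ on all of $N$ with a gain of one derivative. The bootstrapping therefore proceeds as before, and $(\psi,v)$ converges in every Sobolev norm on $N$. For fixed finite $T$, the same reasoning in the global Coulomb gauge shows that the solutions with $\Theta\le 1$ form a compact set modulo $\mathcal G$.

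The main point is that $\Theta$ cannot be small without being zero.

\begin{lemma}\label{lem:gap}
There is $\delta\in(0,1]$ such that, for $T=\infty$, $\eta=0$ and any $s$ and $b$, no smooth solution of {\rm (\ref{equ:hom})} with $|\phi|\le C_1$ and $\|da\|_*<\infty$ has $0<\Theta\le\delta$.
\end{lemma}
\begin{proof}
Otherwise there are such solutions $(a_n,\phi_n,\psi_n,v_n)$ with $\Theta_n>0$ and $\Theta_n\to 0$. We pass to subsequences freely.

Any limit on $N$ has $\Theta=0$, so it gives a bounded solution of (\ref{equ:sw}). By Proposition \ref{prop:liou}(1), $\phi_n\to 0$ uniformly on compact sets.

Next we show that $\sup_N|\phi_n|\to 0$. If not, there is $\epsilon_1\in(0,\epsilon_0]$ with $\sup|\phi_n|>\epsilon_1$ for all $n$. Let $t_n$ be the least $t$ with $\max_{N_t}|\phi_n|=\epsilon_1$. Then $t_n\to\infty$. Translating $t_n$ to $0$, we obtain in the limit a bounded solution of (\ref{equ:sw}) on $Z$ with $\phi\neq 0$, and with $|\phi|\le\epsilon_0$ for $t\le 0$. This contradicts Proposition \ref{prop:liou}(2).

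Thus $m_n=\max\{\sup|\phi_n|,\Theta_n\}$ is positive and tends to zero. By Lemma \ref{lem:forms}(1), $\|da_n\|_*\to 0$, so every local limit of the $a_n$ is closed. The rescaled triples $(\phi_n,\psi_n,v_n)/m_n$ solve the first equation of (\ref{equ:hom}), which is linear. They therefore have convergent subsequences, by the estimates above. Choose points $x_n$ such that either $|\phi_n(x_n)|\ge m_n/2$, or $x_n\in N_R$ and $|(\phi_n,\psi_n)(x_n)|=m_n$.

If $x_n$ tends to infinity, then translation gives a non-zero bounded solution of $D_a\phi=0$ on $Z$ with $a$ closed. This contradicts Lemma \ref{lem:lin}(3).

Otherwise we obtain a solution $(\phi,\psi,v)$ of the first equation of (\ref{equ:hom}) on $N$, with $a$ closed, $\phi$ bounded and $(\phi,\psi)\neq 0$. After a gauge transformation $a$ is pulled back from $\Sigma$. Then $\hat a=a$, and (\ref{equ:K}) gives $|K_a|\le\lambda/4$. Let $w=e^{-\lambda\max\{t-R,0\}/4}$. Since $w=1$ on the support of $K_a$,
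\[
P_a(w\phi,\psi)+(0,v)=(dw\cdot\phi,0)-sK_a(w\phi,\psi).
\]
In particular $w\phi\in L^2_1$. Since $v$ is orthogonal to the image of $D_{0,a}$, Lemma \ref{lem:lin}(1) shows that the left side has $L^2$ norm at least $\lambda\|(w\phi,\psi)\|$. The right side has norm at most $\frac\lambda2\|(w\phi,\psi)\|$. Hence $(\phi,\psi)=0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:fam}(2):}]
For each integer $T\ge R+2$, choose a perturbation $\eta_T$ whose harmonic part is nowhere zero on $B$. Scale it to have $C^T$ norm at most $1/T$. For large $T$ the following hold over every point of $B$:
\begin{itemize}
\item[(a)] Every solution of (\ref{equ:sw}) on $X_T$, for $\s_0$ or $\s_1$, has $\max_{N_R}|\phi|<\delta$.
\item[(b)] No solution of (\ref{equ:hom}) on $X_T$, for any $s$, has $\Theta=\delta$.
\end{itemize}
Indeed, a sequence of counterexamples with $T\to\infty$ would have a limit on $N$ contradicting Proposition \ref{prop:liou}(1) or Lemma \ref{lem:gap}, respectively. Fix such a $T$.

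Let $\mathcal U$ be the quotient by $\mathcal G$ of the space of all $(b,a,\phi,\psi,v)$ with
\[
d^*a=0,\qquad v\in V_{\hat a},\qquad (\phi,\psi)\neq 0,\qquad \Theta<\delta.
\]
The action is free, so there is a classifying map $\mathcal U\to\mathcal P$. We use it to push all virtual classes into $H_*(\mathcal P)$. By Lemma \ref{lem:lin}(2), the spaces $V_{\hat a}$ form a vector bundle on $\mathcal U$ isomorphic to the pullback of $V$. It has the tautological section $v$.

The equations (\ref{equ:hom}) define sections $\sigma_s$ of a Hilbert bundle over $\mathcal U$. Up to compact terms, the linearisation is the direct sum of $d^+$ on coclosed forms with the complex linear Fredholm operator $(\phi,\psi,v)\mapsto P_a(\phi,\psi)+(0,v)$. So $\sigma_s$ is Fredholm. An orientation of $TB\oplus H^1\oplus H^+$ orients it in the usual way, continuously in $s$.

There is no solution with $(\phi,\psi)=0$, since $\eta_T$ is not in the image of $d^+$. Together with (b), this shows that the zero set of the homotopy in $[0,1]\times\mathcal U$ is compact. By (V1),
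\[
[Z(\sigma_0)]=[Z(\sigma_1)].
\]

At $s=0$, the component $D_{0,\hat a}\psi+v$ is transverse to zero and cuts out $\{\psi=0,v=0\}$, by Lemma \ref{lem:lin}(2). What remains is (\ref{equ:sw}) for $\s_1$, on an open set which contains all its solutions by (a). So (V1) and (V2) give
\[
[Z(\sigma_0)]=SW(E,\s_1).
\]

At $s=1$, adjoin the equation $v=0$ and change variables by $U$. The equations become
\[
v=0,\qquad D_{1,\hat a}\psi'=0,\qquad D_{0,a}\phi'=0,\qquad d^+a=q(\phi')+\eta_T.
\]
The first two cut out $\{v=0,\psi'=0\}$ transversely, again by Lemma \ref{lem:lin}(2). The other two are (\ref{equ:sw}) for $\s_0$. Using (a) once more, we get
\[
[Z(\sigma_1,v)]=SW(E,\s_0).
\]
Both identifications respect orientations, because $U$ and the isomorphisms we have cancelled are complex linear. Finally, (V3) gives
\[
SW(E,\s_0)=[Z(\sigma_1)]\cap c_r(V)=SW(E,\s_1)\cap c_r(V).\qedhere
\]
\end{proof}

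\begin{proof}[{\bf Proof of Theorem \ref{thm:main}:}]
By isotopy extension \cite{pal}, we may assume that $f$ maps $\Sigma$ to itself, preserving orientation. The mapping torus of $f|_\Sigma$ is then a family of surfaces $S\subset E_f$. Orient $\Sigma$ so that $\langle c,[\Sigma]\rangle\ge 0$. The left side of (\ref{equ:main}) is then $2r$, and $r$ is an integer since $c$ is characteristic. If $r<g$, then (\ref{equ:adj}) holds. This cannot happen when $g=0$ and $[\Sigma]^2\ge 0$, so there is nothing more to prove. Suppose then that $r\ge g$.

If $[\Sigma]^2\ge 0$, then $[\Sigma]$ is torsion by Theorem \ref{thm:fam}(1). Hence $r=g=0$, and all the assertions hold.

If $[\Sigma]^2<0$, then $SW(E_f,\s+S)\neq 0$ by Theorem \ref{thm:fam}(2). This invariant has degree $2r$, so $2g\le 2r\le\tau(f)$. This proves (\ref{equ:main}), and shows that we are not in case (ii). If $b_1(X)=0$, then $c_r(V)=x^r$, so the numbers $SW(f,\s)$ and $SW(f,\s+S)$ are equal. If they are non-zero modulo $p$, Proposition \ref{prop:type} gives $g\le r<(p-1)p^e$. So we are not in case (iii) either.
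\end{proof}

\section{Non-isotopic surfaces and families of embeddings}\label{sec:app}

We prove Theorems \ref{thm:exotic} and \ref{thm:higher} together. Conjugation moves the basic classes of a family but does not change its type, so (\ref{equ:famadj}) can be used without knowing the type. We identify $H_2$ with $H^2$ by Poincar\'e duality.

\begin{lemma}\label{lem:lattice}
Let $c,u$ be non-zero elements of an indefinite unimodular lattice of rank at least $3$. Then $|\langle Ac,u\rangle|$ is unbounded as $A$ ranges over the isometries of the lattice.
\end{lemma}
\begin{proof}
The lattice contains a non-zero isotropic vector. So the rational points are Zariski dense in the isotropic quadric, which is irreducible and lies in no hyperplane. Hence there is an isotropic lattice vector $e$ with $\langle c,e\rangle\langle u,e\rangle\neq 0$. Choose a lattice vector $y$ orthogonal to $e$, with $y^2$ even and non-zero. The Eichler transformations
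\[
A_n(\xi)=\xi+n\langle\xi,e\rangle y-n\langle\xi,y\rangle e-\tfrac12n^2y^2\langle\xi,e\rangle e
\]
are isometries, and $\langle A_nc,u\rangle$ is a polynomial of degree two in $n$.
\end{proof}

Fix $j\ge 0$. Let $X=M\#(S^2\times S^2)$, where $M$ is simply-connected and indefinite, and suppose that $b^+(X)\ge j+3$. By Wall's theorem \cite{wall}, every isometry of $H^2(X;\Z)$ is induced by a diffeomorphism. Put
\[
\mathcal K_j=\ker\big(\pi_j(\mathrm{Diff}(X))\to\pi_j(\mathrm{Homeo}(X))\big).
\]
Clutching associates to $\varphi\in\mathcal K_j$ a topologically trivial family $E_\varphi\to S^{j+1}$. Its cohomology is torsion-free and surjects onto that of $X$. Hence each characteristic $c\in H^2(X;\Z)$ comes from a spin$^c$-structure $\s$ on the family.

Here $\mathcal P\simeq S^{j+1}\times\CP^\infty$. The cap product of $SW(E_\varphi,\s)$ with the generator of $H^{j+1}(S^{j+1})$ is the ordinary invariant of $X$, which vanishes by the connected sum theorem. So $SW(E_\varphi,\s)$ is an integer multiple of a class $[\CP^m]$ in the fibre, or is zero if its degree is odd. Call this integer $SW(\varphi,c)$. It does not depend on the choice of $\s$. Indeed, two choices differ by a line bundle on the base, and twisting by such a bundle acts trivially on the homology of the fibre of $\mathcal P$.

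For a diffeomorphism $F$, naturality gives $SW(F\varphi F^{-1},F_*c)=\pm SW(\varphi,c)$. Also $SW(\varphi,c)$ is additive in $\varphi$. To see this, note that the families for $\varphi$, $\varphi'$ and $\varphi\varphi'$ together bound a topologically trivial family over $S^{j+2}$ minus three balls. Since $b^+(X)>j+2$, a generic moduli space for this family has no reducibles, and it provides the required cobordism.

\begin{proposition}\label{prop:conj}
Suppose that $SW(\varphi,c)\neq 0$ for some $\varphi\in\mathcal K_j$ and some $c\neq 0$. Let $u\in H_2(X;\Z)$ be non-zero and let $g_0\ge 0$. Then $\varphi$ has conjugates $\varphi_1,\varphi_2,\dots$ with the following property. If $w$ is a word in the $\varphi_i$ whose exponent sums are not all zero, then $E_w$ contains no family of surfaces of genus at most $g_0$ in the class $u$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the finite set of classes $c$ with $SW(\varphi,c)\neq 0$. By Lemma \ref{lem:lattice} there are isometries $A_i$ such that the numbers $m_i=\max_{c\in\mathcal F}|\langle A_ic,u\rangle|$ increase strictly, and
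\[
u^2+m_1>\max\{2g_0-2,\tau(E_\varphi)\}.
\]
Let $\varphi_i$ be the conjugate of $\varphi$ by a diffeomorphism inducing $A_i$. By naturality and additivity, $\tau(E_w)\le\tau(E_\varphi)$ for every word $w$.

Let $l$ be the largest index whose exponent sum $n_l$ in $w$ is non-zero. Choose $c'\in A_l\mathcal F$ with $|\langle c',u\rangle|=m_l$. Then $c'\notin A_i\mathcal F$ for $i<l$, so
\[
SW(w,c')=n_l\,SW(\varphi_l,c')\neq 0.
\]
A family of surfaces as in the statement would now contradict (\ref{equ:famadj}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:exotic}:}]
Let $c=c_1(\s)\in H^2(M;\Z)$. By Lemma \ref{lem:lattice} its orbit under isometries is infinite. So there is an isometry $A$ such that $A^{-1}c$ is not a basic class of $M$. Let $F$ be a diffeomorphism of $X$ inducing $A\oplus\mathrm{id}$, and let $f_0$ be as in Theorem \ref{thm:glue}.

The commutator $f=f_0Ff_0^{-1}F^{-1}$ acts trivially on cohomology. It therefore defines an element of $\mathcal K_0$, by \cite{qui} (see also \cite{gghkp}). The mod $2$ invariant is additive on diffeomorphisms preserving $\s$, by the same cobordism as above. Hence Theorem \ref{thm:glue} gives
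\[
SW(f,c)=SW(M,c)+SW(M,A^{-1}c)=1\pmod 2.
\]

Let $f_1,f_2,\dots$ be the conjugates of $f$ given by Proposition \ref{prop:conj}. Suppose that two of the surfaces in the theorem, with different exponents, were isotopic. Then $w(\Sigma)$ would be isotopic to $\Sigma$, for a word $w$ whose exponent sums are not all zero. By isotopy extension, $E_w$ would contain a family of surfaces with fibre $\Sigma$. This is excluded by the proposition.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:higher}:}]
We use the following result of Auckly and Ruberman \cite[Theorem 1.1 and its proof, \textsection\textsection 4--5]{ar}. For each $j\ge 1$ there is a manifold $X=M\#(S^2\times S^2)$ as above for which the homomorphism $SW(\,\cdot\,,c):\mathcal K_j\to\Z$ is non-zero for infinitely many classes $c$. In particular the hypothesis of Proposition \ref{prop:conj} holds. Apply the proposition with $u=\iota_*[\Sigma]$ and with $g_0$ the genus of $\Sigma$.

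The map $\mathrm{Diff}(X)\to\mathrm{Emb}(\Sigma,X)$, $F\mapsto F\circ\iota$, is a fibration \cite{pal}. It sends $\mathcal K_j$ into the kernel in the theorem. Suppose that a non-trivial integer combination $w$ of the $\varphi_i$ maps to zero in $\pi_j(\mathrm{Emb}(\Sigma,X),\iota)$. Then $w$ is represented by diffeomorphisms fixing $\iota(\Sigma)$ pointwise. So $E_w$ contains a family of surfaces with fibre $\iota(\Sigma)$, contrary to the proposition. The images of the $\varphi_i$ are therefore a basis of a free abelian subgroup of the kernel.
\end{proof}

\end{document}
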